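\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\CC{\mathcal{C}}
\def\GG{\mathcal{G}}
\def\OO{\mathcal{O}}
\def\HH{\mathbb{H}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\vac{\mathrm{vac}}

\title{Freedom near Lightcone from Causality and Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In holographic Gauss-Bonnet gravity, a thermal stress-tensor correlator reduces to its vacuum form near the lightcone when the corresponding Averaged Null Energy Condition (ANEC) is saturated. We derive this property for any unitary four-dimensional conformal field theory, at finite or infinite central charge. It follows from an inequality: in the near-lightcone limit, the entire thermal correction is bounded by the contribution of a single stress tensor. The inputs are causality, spectral positivity and the Euclidean operator product expansion. The required bound on Regge growth is derived from them. For a holographic spectrum, the minimal-twist multi-stress tensor coefficients obey an infinite set of moment inequalities, and all of them vanish at saturation. They are not, however, fixed by the cubic couplings and the energy density, as had been proposed. We show this by computing the first finite-coupling correction to the spin-4 coefficient in $\mathcal N=4$ super Yang-Mills theory.
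\end{abstract}

\section{Introduction}

Averaged Null Energy Conditions (ANECs) are among the few constraints obeyed by every unitary quantum field theory \cite{Faulkner,HKT}. In a four-dimensional conformal field theory (CFT) they give the conformal collider bounds \cite{HM,Hofman}, which state that three combinations of the stress-tensor three-point couplings,
\begin{equation}\label{collider}
\CC_0=1-\frac{t_2}{3}-\frac{2t_4}{15}\ ,\qquad
\CC_1=\CC_0+\frac{t_2}{2}\ ,\qquad
\CC_2=\CC_0+\frac23(t_2+t_4)\ ,
\end{equation}
are non-negative. The same combinations multiply the stress-tensor term in the operator product expansion (OPE) of the thermal $TT$ correlator near the lightcone, in the scalar, shear and sound channels respectively \cite{KP,KPPV}.

Huang, Karlsson, Parnachev and Valach \cite{HKPV} found that much more happens in holographic Gauss-Bonnet gravity. When one of the $\CC_m$ vanishes, so do all the minimal-twist multi-stress tensor terms in that channel, and the near-lightcone correlator loses its dependence on the temperature. They named this ``freedom near lightcone'', and asked for its scope and for a proof. In \cite{Esper} it was shown that the Gauss-Bonnet correlators are those of Einstein gravity with a rescaled argument, and the same was proposed for all holographic theories. Both statements were recently extended to currents with a bulk Weyl coupling \cite{Parnachev}, and the consequences for quasinormal modes were studied in \cite{Arnaudo}. All of these results rest on particular bulk equations of motion.

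Does freedom near the lightcone need a bulk, or a large central charge $C_T$? In this paper we show that it needs neither. Let $G_m(\omega,k)$, with $m=0,1,2$, be the retarded correlators of $T_{xy}$, $T_{tx}$ and $T_{tt}$ at temperature $T$ and energy density $\varepsilon$. The near-lightcone limit is
\begin{equation}\label{limit}
q^2\equiv k^2-\omega^2\to\infty\qquad\text{with}\qquad \xi\equiv\frac{\varepsilon\,\omega^2}{q^6}\quad\text{fixed}\ .
\end{equation}
We prove that, for real $q^2$ and $\im\omega>0$,
\begin{equation}\label{main}
\limsup\left|\frac{G_m-G_m^{\vac}}{\omega^{2m}q^{4-2m}}\right|\ \le\ \frac{c_m\,\CC_m\,|\xi|}{\sin(\arg\omega)}\ ,
\qquad (c_0,c_1,c_2)=\Big(\frac8{15},\frac2{15},\frac{16}{135}\Big)\ .
\end{equation}
The quantity $c_m\CC_m\xi$ is the contribution of a single stress tensor. When $\CC_m=0$ the correlator therefore takes the vacuum form, and we show that this extends to real momenta, both spacelike and timelike. We do not assume that the limit \eqref{limit} exists. At finite $C_T$ it cannot even be taken term by term in the OPE, since operators of spin $J$ and dimension $\Delta<2J$ give divergent contributions.

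Our starting point is a dispersion relation at fixed $q^2$, a familiar tool in deep inelastic scattering (DIS). It was applied to thermal states in \cite{HIM,Ce}. In \cite{KKPZ} DIS sum rules were used to obtain the collider bounds, under an assumption on Regge growth. In \cite{Parnachev} the multi-stress tensor coefficients of holographic current correlators were related to positive moments of structure functions. The obstacle to a general statement is the number of subtractions. With one subtraction too many, the stress-tensor term is an unconstrained constant and says nothing about the rest of the correlator. Most of our work goes into removing this obstacle. For that we use analyticity and positivity in both lightcone momenta at once; see \cite{BB,Creminelli,Vladimirov} for general treatments of these properties.

Exact saturation at finite $C_T$ is expected only in free theories \cite{Zhiboedov,Meltzer}. The bound \eqref{main} holds for every value of $\CC_m$, so it also covers interacting theories and their approach to saturation.

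For a holographic spectrum we further prove that the higher-spin ANECs hold and are saturated together with the spin-2 ANEC. Finally, we show that the universality proposed in \cite{Esper} fails in the presence of quartic curvature terms, in particular in $\mathcal N=4$ super Yang-Mills (SYM) theory at finite coupling. It therefore cannot be the general reason for freedom near the lightcone.

\subsubsection*{Outline}

Section 2 states our assumptions and derives the basic consequences of causality and positivity. In Section 3 we bound the Regge growth and fix the number of subtractions. Section 4 contains the proof of \eqref{main} and of freedom near the lightcone. Multi-stress tensors and quartic curvature corrections are the subject of Section 5, and open questions are listed in Section 6. Two appendices contain normalizations and an index contraction.

\section{Thermal \textit{TT} and Causality}

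In this section we set up our notation and derive the tools used later: two inequalities for functions of both lightcone momenta, and a dispersion relation with an unspecified number of subtractions.

\subsection{Correlators and Assumptions}

We consider
\begin{equation}
G_m(\omega,k)=i\int d^4x\,e^{i\omega t-ikz}\,\theta(t)\,\langle[O_m(x),O_m(0)]\rangle_T\ ,\qquad
(O_0,O_1,O_2)=(T_{xy},T_{tx},T_{tt})\ ,
\end{equation}
with the covariant contact terms of the response to a background metric. The label $m$ counts the time indices of $O_m$.\footnote{In \cite{HKPV,Esper} the sound channel is represented by $T_{tz}$. By the Ward identity, the two choices agree in the limit \eqref{limit}.} We use the variables
\begin{equation}
a=\omega-k\ ,\qquad b=\omega+k\ ,\qquad q^2=-ab\ ,\qquad s=\omega^2\ .
\end{equation}
We set $T=1$, write $\HH$ for the upper half-plane, and let $C$ denote constants which may change from line to line. Our assumptions are three standard properties of a unitary CFT.

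\medskip\noindent{\bf (A1) Causality:} The retarded correlator is a real tempered distribution supported in the forward lightcone. Consequently \cite{BB,Vladimirov}, $G_m(a,b)$ is analytic on $\HH^2$, where it is bounded by powers of $1+|a|+|b|$ and of $1+1/\min(\im a,\im b)$. We call this a tempered bound.

\medskip\noindent{\bf (A2) Positivity:} At real momenta $\omega\im G_m\ge0$ as a distribution. This is the positivity of the Wightman function combined with the KMS condition.

\medskip\noindent{\bf (A3) Euclidean OPE:} At positive Matsubara frequencies and real $k$, where $G_m$ is a Euclidean correlator, the OPE gives an asymptotic expansion at large $q$ (see, $e.g.$, \cite{CaronHuot}),
\begin{equation}\label{OPE}
G_m\simeq G_m^{\vac}+\sum_{\OO\neq 1}q^{4-\Delta}\,P_{\OO,m}\big(s/q^2,\log q\big)\ ,
\end{equation}
uniformly for $\frac12\le|\omega|/q\le1$. The $P_{\OO,m}$ are polynomials, and there are finitely many terms below any given dimension. The operators obey the unitarity bounds, and the stress tensor is the only one with $\Delta=4$ and $J=2$.\footnote{If there are several conserved spin-2 currents, as in a product of theories, all our results hold with $c_m\CC_m\varepsilon$ replaced by the sum of their contributions to \eqref{Tterm}.}

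\medskip
At infinite $C_T$ these assumptions refer to $G_m/C_T$. Each channel is treated on its own, so our results also apply to any single channel of a holographic model in which (A1)--(A3) hold.

A rotation by $\pi$ about the $x$-axis and the reality of the correlator give
\begin{equation}\label{sym}
G_m(a,b)=G_m(b,a)=\overline{G_m(-\bar a,-\bar b)}\ .
\end{equation}
In particular $G_m(i\alpha,i\beta)$ is real for $\alpha,\beta>0$.

Only symmetric traceless operators of even spin have thermal one-point functions. A term in \eqref{OPE} is thus a component of a covariant function of the momentum, with $2m+J$ time indices and all other indices along $x$ or $y$. Only a time index can supply a factor of $\omega$, and the time indices which do not are paired by the metric. Terms containing an $\epsilon$-tensor are odd in $k$ and are excluded by \eqref{sym}. Therefore
\begin{equation}\label{degree}
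\deg_sP_{\OO,m}\le m+\frac J2\ ,
\end{equation}
while unitarity gives $\Delta\ge J+2$ for $J\ge2$ and $\Delta\ge1$ for $J=0$. The vacuum term has degree at most $m$ in $s$. Up to contact terms,
\begin{equation}\label{vac}
G_m^{\vac}=-\frac{\pi^2C_T}{640}\,v_m\,k^{2m}(-q^2)^{2-m}\log q^2\ ,\qquad (v_0,v_1,v_2)=\Big(1,1,\frac43\Big)\ .
\end{equation}
The stress-tensor term is fixed by conformal symmetry \cite{KP,KPPV,Esper}:
\begin{equation}\label{Tterm}
G_m\big|_{T_{\mu\nu}}=c_m\,\CC_m\,\varepsilon\,\Big(\frac{s}{q^2}\Big)^{m+1}+\text{lower powers of }s\ .
\end{equation}
The constants $c_m$ are translated from \cite{Esper} in Appendix \ref{appA}.

\subsection{Two Inequalities in Lightcone Momenta}

The function
\begin{equation}
F(a,b)=(a+b)\,G_m(a,b)
\end{equation}
is analytic on $\HH^2$, obeys a tempered bound, and has $\im F\ge0$ on $\mathbb R^2$. This subsection uses only these three properties. They are preserved by independent positive rescalings of $a$ and $b$, and by the subtraction of a real polynomial.

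To avoid manipulating distributions, convolve $F$ in the real directions with a smooth, non-negative, symmetric bump function of unit integral. In position space this is multiplication by a Schwartz function. The smoothed function is continuous up to the boundary of $\HH^2$ and has $\im F\ge0$ pointwise on $\mathbb R^2$. It grows at most like $(1+|a|+|b|)^{n_0}$, with $n_0$ independent of the bump. As the bump shrinks, the smoothed function converges to $F$ in $\HH^2$ with a uniform tempered bound. The two inequalities below involve only interior points, so it suffices to prove them after smoothing. Fix an integer $K$ with $2K\ge n_0+2$.

Take distinct positive numbers $\alpha_j$ and distinct positive numbers $\beta_l$, at least $K$ of each. Closing both contours in $\HH$ gives the first inequality,
\begin{equation}\label{grid}
0\le\frac1{\pi^2}\int\frac{da\,db\ \im F(a,b)}{\prod_j(a^2+\alpha_j^2)\prod_l(b^2+\beta_l^2)}
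=\sum_{j,l}\frac{\im F(i\alpha_j,i\beta_l)}{\alpha_j\beta_l\prod_{j'\ne j}(\alpha_{j'}^2-\alpha_j^2)\prod_{l'\ne l}(\beta_{l'}^2-\beta_l^2)}\ .
\end{equation}

The second inequality says that finitely many values of $F$ control all the others:
\begin{equation}\label{harnack}
|F(a,b)|\le C_K\,\frac{(1+|a|)^{2K}(1+|b|)^{2K}}{\im a\ \im b}\,\|F\|\ ,\qquad
\|F\|\equiv\max_{j,l\in\{1,\dots,2K\}}|F(ij,il)|\ ,
\end{equation}
where $C_K$ depends only on $K$. To prove it, introduce
\begin{equation}
h(a',b')=\frac1{(a'-a)(b'-b)\prod_{j=1}^{2K}(a'+ij)(b'+ij)}
\end{equation}
and integrate the identity $Fh=\bar Fh+2ih\im F$ over $\mathbb R^2$. The left-hand side gives
\begin{equation}
\int Fh=\frac{(2\pi i)^2F(a,b)}{\prod_{j=1}^{2K}(a+ij)(b+ij)}\ .
\end{equation}
The integral of $\bar Fh$ is the conjugate of $\int F\bar h$. The latter is a sum of residues at the points $(ij,il)$, each with a factor $1/[(ij-\bar a)(il-\bar b)]$, so it is bounded by $C\|F\|/(\im a\im b)$. For the last term we use
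\begin{equation}
|h|\le\frac{C}{\im a\,\im b\,\prod_{j=1}^K(a'^2+j^2)(b'^2+j^2)}\ .
\end{equation}
Since $\im F\ge0$, Eq.~\eqref{grid} with $\alpha_j=\beta_j=j$ gives the same bound for this term. This proves \eqref{harnack}.

\subsection{Dispersion Relation at Fixed Virtuality}

Fix $q^2>0$ and take $\omega\in\HH$. The solutions of $a+b=2\omega$ and $ab=-q^2$ obey $\im a=q^2\im b/|b|^2$. Both lie in $\HH$, with imaginary parts at least $C_q\im\omega/(1+|\omega|)^2$. Since $G_m$ is symmetric in $a$ and $b$, it defines an analytic function of $\omega\in\HH$. This function obeys a tempered bound whose exponents do not depend on $q$.

The boundary value of $\im(\omega G_m)$ at fixed $q^2$ is a positive measure, because it is the limit of its smoothed versions, which are non-negative pointwise. Hence $\omega G_m$ is a subtracted Cauchy integral of a positive measure plus a real polynomial. By \eqref{sym} the measure is even and the polynomial is odd. In terms of $s$,
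\begin{equation}
G_m(s)=p(s)+(1+s)^N\int_0^\infty\frac{d\sigma(s')}{(1+s')^N(s'-s)}\ ,\qquad d\sigma\ge0\ ,\qquad\deg p<N\ .
\end{equation}
Here $p$ and $\sigma$ depend on $m$ and $q$, but $N$ can be chosen independent of both. We take $N\ge4$.

The subtractions are conveniently removed by divided differences, defined by $G[s_0]=G(s_0)$ and $G[s_0,\dots,s_n]=(G[s_1,\dots,s_n]-G[s_0,\dots,s_{n-1}])/(s_n-s_0)$. The $n$-th divided difference annihilates polynomials of degree less than $n$ and returns the top coefficient of a polynomial of degree $n$. Thus, for $n\ge N$,
\begin{equation}\label{disp}
G_m[s_0,\dots,s_n]=\int_0^\infty\frac{d\sigma(s')}{\prod_{j=0}^n(s'-s_j)}\ .
\end{equation}
We will also use Newton's interpolation formula
\begin{equation}\label{newton}
G(s)=\sum_{j=0}^{n-1}G[s_0,\dots,s_j]\,\pi_j(s)+G[s_0,\dots,s_{n-1},s]\,\pi_n(s)\ ,\qquad\pi_j(s)=\prod_{i<j}(s-s_i)\ .
\end{equation}

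Suppose that \eqref{disp} holds for some $n\ge2$, and take all the points negative. Then
\begin{equation}
G_m[s_0,\dots,s_{n-1}]-G_m[s_0,\dots,s_{n-2},s]=\int_0^\infty\frac{d\sigma(s')}{\prod_{j=0}^{n-1}(s'-s_j)}\ \frac{s_{n-1}-s}{s'-s}\ .
\end{equation}
As $s\to-\infty$ the last factor increases to one. By \eqref{newton}, the second term on the left has the same limit as $G_m(s)/s^{n-1}$. Monotone convergence gives
\begin{equation}\label{descent}
G_m[s_0,\dots,s_{n-1}]-\int_0^\infty\frac{d\sigma(s')}{\prod_{j=0}^{n-1}(s'-s_j)}=\lim_{s\to-\infty}\frac{G_m(s)}{s^{n-1}}\ \in[-\infty,\infty)\ .
\end{equation}
Whenever $G_m(s)=o(|s|^{n-1})$ on the negative axis, we can therefore lower $n$ by one in \eqref{disp}.

\section{Regge Growth of Thermal Correlators}

In this section we determine how far $n$ can be lowered. The limit $s\to-\infty$ at fixed $q^2$ corresponds to $(a,b)=(i\alpha,i\beta)$ with $\beta\to\infty$ and $\alpha=q^2/\beta$, far from the Euclidean region. We first extend the information in the OPE down to $\alpha=\beta^{-\delta}$ for a small $\delta>0$. The inequalities \eqref{grid} and \eqref{harnack} then cover the remaining distance.

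\subsection{Beyond the Euclidean Region}

For large $q$, choose Matsubara points $s_j=-(2\pi n_j)^2$ such that the ratios $s_j/q^2$ tend to distinct numbers in $(-1,-\frac14)$. The corresponding $k_j^2=q^2+s_j$ are positive, so (A3) applies. We call these the Euclidean nodes.

By \eqref{degree}, a divided difference of order $m+n$ with $n\ge1$ receives contributions only from operators with $J\ge2n$, and hence $\Delta\ge2n+2$. Giving up one power of $q$ to absorb logarithms, we have
\begin{equation}\label{ddbound}
\begin{aligned}
\big|G_m[s_0,\dots,s_j]\big|&\le Cq^{4-2j}\log q\ , && j\le m\ ,\\
\big|G_m[s_0,\dots,s_{m+n}]\big|&\le Cq^{3-2m-4n}\ , && n\ge1\ .
\end{aligned}
\end{equation}
For $s\le-q^2$, positivity of the measure in \eqref{disp} implies
\begin{equation}
0\le G_m[s_0,\dots,s_{N-1},s]\le G_m[s_0,\dots,s_N]\ .
\end{equation}
The remainder in \eqref{newton} with $n=N$ is thus also controlled by \eqref{ddbound}. Using $|s-s_j|\le|s|$, we obtain
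\begin{equation}
|G_m(s)|\le Cq^4\Big(\frac{|s|}{q^2}\Big)^m\bigg[\log q+\frac1q\sum_{n=1}^{N}\Big(\frac{|s|}{q^4}\Big)^n\bigg]\ ,\qquad s\le-q^2\ .
\end{equation}

At $(a,b)=(i\alpha,i\beta)$ with $\alpha\le\beta$ we have $q^2=\alpha\beta$ and $s=-(\alpha+\beta)^2/4\le-q^2$. Therefore $|s|/q^2\le\beta/\alpha$ and $|s|/q^4\le\alpha^{-2}$. Set $\delta=1/(4N+1)$. If $\beta$ is large and $\alpha\ge\beta^{-\delta}$, then $q$ is large and $q^{-1}\alpha^{-2n}\le1$ for all $n\le N$. We conclude that
\begin{equation}\label{apriori}
|G_m(i\alpha,i\beta)|\le C\,(\alpha\beta)^2\Big(\frac\beta\alpha\Big)^m\log\beta\ ,\qquad\beta^{-\delta}\le\alpha\le\beta\ ,\quad\beta\ \text{large}\ .
\end{equation}
Throughout this region the correlator grows no faster than it does in the vacuum.

\subsection{Shear and Sound Channels}

Now fix any $q^2>0$, and let $\alpha=q^2/\beta$ and $\alpha_*=\beta^{-\delta}$. We apply \eqref{harnack} to the function $F(\alpha_*a,\beta b)$ at the point $(i\alpha/\alpha_*,i)$. The values $F(ij\alpha_*,il\beta)$ which enter the norm are all covered by \eqref{apriori}, so
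\begin{equation}\label{twosided}
|G_m(i\alpha,i\beta)|\le C\,\frac{\alpha_*}{\alpha}\,(\alpha_*\beta)^2\Big(\frac\beta{\alpha_*}\Big)^m\log\beta
=\frac{C}{q^2}\,\beta^{3+m-(3-m)\delta}\log\beta\ .
\end{equation}
Since $|s|\simeq\beta^2/4$, this gives
\begin{equation}\label{growth}
G_0=o(s^2)\ ,\qquad G_1=o(s^2)\ ,\qquad G_2=o(|s|^3)\qquad\text{as }s\to-\infty\ .
\end{equation}
By repeated use of \eqref{descent}, the relation \eqref{disp} holds down to $n=m+1$ in the shear and sound channels. In the scalar channel it holds down to $n=2$, and one more step is needed.

\subsection{Scalar Channel}

Here we need the sign of the limit in \eqref{descent} for $n=2$. Keep $\alpha=q^2/\beta$ and set $\Lambda=\beta^{2/\delta}$. We use \eqref{grid} with the positive weights
\begin{equation}
U(a)=\frac{\alpha}{(a^2+\alpha^2)\prod_{j=1}^K(1+a^2/j^2)}\ ,\qquad
V(b)=\frac1{(b^2+1)(b^2+\beta^2)\prod_{l=1}^K\big(1+b^2/(l\Lambda)^2\big)}\ .
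\end{equation}
It takes the form
\begin{equation}\label{scalarsum}
\sum_{x,y}U_xV_y\,\im F(ix,iy)\ge0\ ,\qquad x\in\{\alpha,1,\dots,K\}\ ,\quad y\in\{1,\beta,\Lambda,\dots,K\Lambda\}\ ,
\end{equation}
where $U_x=2i\operatorname{Res}_{ix}U$ and $V_y=2i\operatorname{Res}_{iy}V$. As $\beta\to\infty$,
\begin{equation}
U_\alpha=1+o(1)\ ,\quad U_j=O(\beta^{-1})\ ,\quad
V_1=O(\beta^{-2})\ ,\quad V_\beta=-\frac{1+o(1)}{\beta^3}\ ,\quad V_{l\Lambda}=O(\Lambda^{-3})\ .
\end{equation}

The values $F(ij,i)$ do not depend on $\beta$, and \eqref{harnack} gives $F(i\alpha,i)=O(1/\alpha)=O(\beta)$. The points $(x,y)=(j,\beta)$, $(j,l\Lambda)$ and $(\alpha,l\Lambda)$ lie in the region \eqref{apriori}, the last one because $\alpha\ge\beta^{-2}=\Lambda^{-\delta}$. At these points $|F(ix,iy)|\le Cx^2y^3\log\beta$. The terms of \eqref{scalarsum} are therefore as follows:
\begin{equation}
\renewcommand{\arraystretch}{1.4}
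\begin{array}{c|ccc}
 & y=1 & y=\beta & y=l\Lambda\\ \hline
x=\alpha & O(\beta^{-1}) & -(1+o(1))\,\beta^{-2}\,G_0(i\alpha,i\beta) & O(\beta^{-2}\log\beta)\\
x=j & O(\beta^{-3}) & O(\beta^{-1}\log\beta) & O(\beta^{-1}\log\beta)
\end{array}
\end{equation}
Their sum is non-negative, which gives the one-sided bound
\begin{equation}\label{onesided}
G_0(i\alpha,i\beta)\le C_q\,\beta\log\beta\ .
\end{equation}
Dividing by $s\simeq-\beta^2/4$, we find $\lim_{s\to-\infty}G_0(s)/s\ge0$. By \eqref{descent} this limit is finite and the integral there converges.

We have shown that, in all three channels and for every $q^2>0$,
\begin{equation}\label{final}
G_m[s_0,\dots,s_{m+1}]=w_m(q^2)+\int_0^\infty\frac{d\sigma(s')}{\prod_{j=0}^{m+1}(s'-s_j)}\ ,\qquad
d\sigma\ge0\ ,\quad w_0\ge0\ ,\quad w_1=w_2=0\ .
\end{equation}
By analyticity this holds for arbitrary points $s_j\in\mathbb C\setminus[0,\infty)$. In Regge language, the thermal correlators grow no faster than a spin-2 exchange, and a term with exactly spin-2 growth has the same sign as the dispersive integral.

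\section{Near-Lightcone Dynamics}

In this section we combine \eqref{final} with the stress-tensor term of the OPE to prove \eqref{main}. We then consider ANEC saturation and extend the result to real momenta.

\subsection{Bound by a Single Stress Tensor}

Evaluate \eqref{final} at the Euclidean nodes. By \eqref{degree} the identity and all scalar operators drop out of the left-hand side, however light the scalars are. Among the remaining operators the stress tensor has the lowest dimension. Using \eqref{Tterm}, we obtain the sum rule
\begin{equation}\label{sumrule}
w_m+\int_0^\infty\frac{d\sigma(s')}{\prod_{j=0}^{m+1}(s'-s_j)}=\frac{c_m\CC_m\varepsilon+o(1)}{q^{2m+2}}\ ,\qquad q\to\infty\ .
\end{equation}
As a check, this reproduces the collider bounds $\CC_m\ge0$.

Next take $s=\omega^2$ with $|\omega|\ge q$ and $\theta=\arg\omega\in(0,\pi)$. For $s'\ge0$,
\begin{equation}
|s'-s|^2=(s'+|s|)^2\sin^2\theta+(s'-|s|)^2\cos^2\theta\ \ge\ (s'-s_{m+1})^2\sin^2\theta\ ,
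\end{equation}
because $|s|\ge q^2\ge|s_{m+1}|$. Both terms in \eqref{sumrule} are non-negative, so replacing $s_{m+1}$ by $s$ in \eqref{final} gives
\begin{equation}\label{rem}
\big|G_m[s_0,\dots,s_m,s]\big|\le\frac{c_m\CC_m\varepsilon+o(1)}{q^{2m+2}\sin\theta}\ .
\end{equation}

Now apply \eqref{newton} with $n=m+1$ to $G_m-G_m^{\vac}$. The vacuum term has degree at most $m$ and does not contribute to the remainder. For $j\le m$, the divided differences of $G_m-G_m^{\vac}$ at the Euclidean nodes are $o(q^{4-2j})$. Therefore
\begin{equation}\label{calG}
\GG_m\equiv\frac{G_m-G_m^{\vac}}{\omega^{2m}q^{4-2m}}=\frac{\pi_{m+1}(s)}{s^mq^{4-2m}}\,G_m[s_0,\dots,s_m,s]+o(1)\ .
\end{equation}
Together with \eqref{rem}, this yields
\begin{equation}\label{uniform}
|\GG_m|\le\big(c_m\CC_m+o(1)\big)\Big(1+\frac{q^2}{|\omega|^2}\Big)^{m+1}\frac{|\xi|}{\sin\theta}+o(1)\ ,
\end{equation}
where the $o(1)$ terms vanish as $q\to\infty$, uniformly for $\omega\in\HH$ with $|\omega|\ge q$. In the limit \eqref{limit} we have $q/|\omega|\to0$, and \eqref{main} follows.

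For imaginary $\omega$, where $\xi<0$, the divided difference in \eqref{calG} is non-negative. We then also learn the sign of the correction:
\begin{equation}
c_m\CC_m\,\xi\le\liminf\GG_m\le\limsup\GG_m\le0\ .
\end{equation}
The constants $c_m$ cannot be lowered, since in Einstein gravity $\CC_m=1$ and the limiting function is $c_m\xi+O(\xi^2)$ \cite{Esper}.

\subsection{ANEC Saturation}

If $\CC_m=0$, Eq.~\eqref{main} shows that the thermal correction vanishes for $q^2>0$ and complex $\omega$. To reach all other momenta, we write the near-lightcone limit as the limit $\lambda\to\infty$ of
\begin{equation}
D_\lambda(a,b)=\lambda^{-4m-4}\,\big(G_m-G_m^{\vac}\big)\big(a/\lambda,\lambda^3b\big)\ .
\end{equation}
The prefactor is the one which keeps the vacuum spectral function finite. At any fixed point $(i\alpha,i\beta)$ the virtuality is $\lambda^2\alpha\beta$ and $\xi$ has a finite limit. By \eqref{uniform}, $D_\lambda(i\alpha,i\beta)$ stays bounded, and it tends to zero if $\CC_m=0$.

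Let $R_\lambda$ be the vacuum correlator \eqref{vac}, rescaled in the same way, with $\log(-\lambda^2ab)$ replaced by $\log(-ab)$. It obeys a tempered bound uniformly for $\lambda\ge1$. The sum $D_\lambda+R_\lambda$ differs from the rescaled $G_m$ by a real polynomial. We can thus apply \eqref{harnack} to
\begin{equation}
F_\lambda=(\lambda^{-4}a+b)\,(D_\lambda+R_\lambda)\ ,
\end{equation}
whose norm $\|F_\lambda\|$ is bounded. Since $|\lambda^{-4}a+b|\ge\im b$, the functions $D_\lambda$ obey a tempered bound on all of $\HH^2$, uniformly in $\lambda$.

By Montel's theorem, every sequence $\lambda\to\infty$ has a subsequence along which $D_\lambda$ converges to an analytic function on $\HH^2$. If $\CC_m=0$, any such limit vanishes at all points $(i\alpha,i\beta)$, and hence identically. So $D_\lambda\to0$ locally uniformly on $\HH^2$. Locally uniform convergence with a uniform tempered bound implies convergence of the boundary values as tempered distributions \cite{Vladimirov}. We conclude that
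\begin{equation}\label{freedom}
\CC_m=0\qquad\Longrightarrow\qquad\lim_{\lambda\to\infty}D_\lambda=0\quad\text{on }\HH^2\text{ and in }\mathcal S'(\mathbb R^2)\ .
\end{equation}

This is freedom near the lightcone. It includes the spectral function at spacelike and timelike momenta, and with it any term which is non-perturbative in $\xi$. A Fourier transform gives the same statement for the retarded correlator integrated over the $xy$-plane. With $x^\pm=t\pm z$, the limit becomes $x^-\to0$ at fixed $x^-(x^+)^3T^4$, which is the regime of \cite{HKPV,Esper}.

\section{Multi-Stress Tensors and Higher-Spin ANECs}

So far we have made no assumption on the spectrum beyond unitarity. In this section we suppose that every operator in \eqref{OPE} has
\begin{equation}\label{holo}
\Delta\ge2J\ .
\end{equation}
This holds for the multi-stress tensors of a holographic CFT, with equality for the minimal-twist operators $[T^n]_{J=2n}$. The terms of the OPE which survive the limit \eqref{limit} are then
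\begin{equation}\label{series}
\GG_m\sim\sum_{n\ge1}g_n\Big(\frac{\omega^2}{q^6}\Big)^n\ ,\qquad g_1=c_m\CC_m\varepsilon\ .
\end{equation}
A priori $g_n$ is a polynomial in $\log q$. In Einstein and Gauss-Bonnet gravity it is a constant \cite{Esper}. Following \cite{HKPV}, where the identification was checked for $n=2$, we refer to $g_n\ge0$ as the spin-$2n$ ANEC.

\subsection{Moment Inequalities}

Let $M_n=G_m[s_0,\dots,s_{m+n}]$, evaluated at the Euclidean nodes. Only spins $J\ge2n$ contribute to it. By \eqref{holo},
\begin{equation}\label{Mn}
M_n=q^{4-2m-6n}\big(g_n+O(q^{-\eta})\big)
\end{equation}
for some $\eta>0$, which may depend on $n$. We compare $M_n$ with
\begin{equation}
\widetilde M_n=\delta_{n,1}w_m+\int_0^\infty\frac{d\sigma(s')}{(s'+q^2)^{m+n+1}}=\int x^{n-1}d\nu(x)\ ,\qquad x=\frac1{s'+q^2}\ .
\end{equation}
The measure $\nu$ is positive by \eqref{final}, and $w_m$ is its mass at $x=0$.

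For each node, $0\le1-(s'-s_j)/(s'+q^2)\le q^2/(s'+q^2)$. It follows that
\begin{equation}
0\le M_n-\widetilde M_n\le(m+n+1)\,q^2M_{n+1}\ .
\end{equation}
Up to logarithms, the right-hand side is smaller than $q^{4-2m-6n}$ by a factor $q^{-4}$. So $\widetilde M_n$ also has the form \eqref{Mn}.

The Cauchy-Schwarz inequality gives $\widetilde M_n^2\le\widetilde M_{n-1}\widetilde M_{n+1}$ for $n\ge2$. If $g_{n-1}=0$, this forces $g_n$ to decay like a power of $q$, and hence to vanish. By induction,
\begin{equation}\label{allspin}
\CC_m=0\qquad\Longrightarrow\qquad g_n=0\quad\text{for all }n\ .
\end{equation}
This is the saturation of all higher-spin ANECs observed in \cite{HKPV}, now obtained without a bulk Lagrangian.

If the $g_n$ are constants, they are limits of the moments of suitably rescaled positive measures. Every finite Hankel matrix built from them is then positive semidefinite:
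\begin{equation}\label{hankel}
(g_{i+j+1})_{i,j\ge0}\succeq0\ ,\qquad(g_{i+j+2})_{i,j\ge0}\succeq0\ .
\end{equation}
The diagonal entries are the higher-spin ANECs. If $g_3\neq0$, the first $2\times2$ minor sharpens the collider bound to
\begin{equation}
\CC_m\ge\frac{g_2^2}{c_m\,\varepsilon\,g_3}\ .
\end{equation}
A different sharpening, in terms of vacuum spin-4 data, was obtained in \cite{CC}.

\subsection{Quartic Curvature Corrections}

The proposal of \cite{Esper} is that $C_T^{-1}\GG_m$ is the same function of $\CC_m\xi/C_T$ in all holographic theories. This would also imply \eqref{allspin}. In the scalar channel it predicts (see Appendix \ref{appA})
\begin{equation}\label{g2univ}
g_2=\frac{4096}{9}\,\frac{\CC_0^2\,\varepsilon^2}{\pi^2C_T}\ ,
\end{equation}
which is the value in Einstein and Gauss-Bonnet gravity. We now show that \eqref{g2univ} receives corrections. The mechanism is related to the loss of universality for non-minimally coupled scalar probes \cite{FHMPS}, and to the growth of quartic curvature corrections with energy in jet quenching \cite{ASV}.

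Set the AdS radius to one, and add to the Einstein or Gauss-Bonnet action the term
\begin{equation}
\begin{gathered}
\delta S=\frac{\gamma}{16\pi G_N}\int d^5x\sqrt{-g}\,W\ ,\\
W=C^{hmnk}C_{pmnq}C_h{}^{rsp}C^q{}_{rsk}+\frac12C^{hkmn}C_{pqmn}C_h{}^{rsp}C^q{}_{rsk}\ ,
\end{gathered}
\end{equation}
where $C_{hmnk}$ is the Weyl tensor. We work to first order in $\gamma$. Since $W$ is quartic in fluctuations around AdS, it does not change $C_T$, $t_2$ or $t_4$.

To linear order in the black-hole mass parameter $\mu$ and in the source, the metric is
\begin{equation}
ds^2=\frac1{\rho^2}\Big[d\rho^2+\Big(\eta_{\mu\nu}+\mu\rho^4\big(u_\mu u_\nu+\tfrac14\eta_{\mu\nu}\big)\Big)dx^\mu dx^\nu+2\phi\,dx\,dy\Big]\ .
\end{equation}
Here $u$ is the velocity of the plasma. A mode of $\phi$ with four-momentum $p$ and unit source has the profile $\frac12(q\rho)^2K_2(q\rho)$.

At fixed $\mu$, the new term corrects the background only at order $\mu^3$. The change in $g_2$ is therefore obtained by evaluating $\delta S$ on the uncorrected solution at order $\mu^2\phi^2$. Only linearized Weyl tensors enter at this order. We need the coefficient of $\omega^4=(u\cdot p)^4$ at fixed $q^2$. It comes from the part of the background Weyl tensor with two factors of $u$, and from the part of the fluctuation with two factors of $p$. For this coefficient $u$ and $p$ can be treated as null.

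For the metric in the square brackets, the relevant parts are
\begin{equation}\label{weyl}
C_{hmnk}=(u_hu_nA_{mk}+p_hp_nB_{mk})-(h\leftrightarrow m)-(n\leftrightarrow k)+(h\leftrightarrow m,\ n\leftrightarrow k)\ .
\end{equation}
The matrices $A$ and $B$ act on the directions $(x,y,\rho)$. The first is the traceless part of $-\frac12\partial_i\partial_j(\mu\rho^4)$, and the second is one half of the metric fluctuation:
\begin{equation}
A=\mu\rho^2\operatorname{diag}(2,2,-4)\ ,\qquad B_{xy}=B_{yx}=\frac\phi2\ .
\end{equation}
The contraction is carried out in Appendix \ref{appB}. Restoring the conformal factor, it gives
\begin{equation}
W=2\rho^8\omega^4\tr A^2\,\tr B^2=24\,\mu^2\omega^4\rho^{12}\phi^2\ .
\end{equation}
The on-shell action is $\frac12G_0$ times the square of the source, so
\begin{equation}\label{dg2}
\delta g_2=\frac{12\gamma\mu^2}{16\pi G_N}\int_0^\infty dx\,x^{11}K_2(x)^2=\frac{737280}{11}\,\frac{\gamma\mu^2}{16\pi G_N}\ ,
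\end{equation}
where the integral equals $2^9\,\Gamma(6)^2\Gamma(8)\Gamma(4)/\Gamma(12)=61440/11$.

\medskip\noindent{\bf $\mathcal N=4$ SYM:} The leading correction at large 't Hooft coupling $\lambda_{\rm tH}$ is described by Einstein gravity with $\gamma=\frac18\zeta(3)\lambda_{\rm tH}^{-3/2}$ \cite{GKT,BMPS}. Using $\varepsilon=3\mu/(16\pi G_N)$ and $C_T=5/(\pi^3G_N)$, we find
\begin{equation}
g_2=\frac{4096}{9}\,\frac{\varepsilon^2}{\pi^2C_T}\Big(1+\frac{1800}{11}\,\zeta(3)\,\lambda_{\rm tH}^{-3/2}+\dots\Big)\ .
\end{equation}
Since $\CC_0=1$ at all couplings, this contradicts \eqref{g2univ}.

\medskip\noindent{\bf Saturated Gauss-Bonnet gravity:} At the Gauss-Bonnet coupling where $\CC_0=0$, one has $g_1=g_2=0$ \cite{HKPV}. Turning on $\gamma$ keeps $g_1=0$ but makes $g_2$ non-zero. Freedom near the lightcone is thus not a property of arbitrary higher-derivative Lagrangians. By \eqref{allspin}, no causal correlator with a positive spectral function can have this OPE.

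\section{Discussion}

We have shown that causality, positivity and the Euclidean OPE limit the Regge growth of thermal $TT$ correlators in four dimensions. As a result the stress-tensor term bounds the full near-lightcone correlator, and ANEC saturation forces the vacuum form. Away from saturation, the higher-spin coefficients of a holographic theory depend on the model, subject to the inequalities \eqref{hankel} whenever (A1)--(A3) and \eqref{holo} hold. Several questions remain open.

\begin{itemize}

\item {\it Higher dimensions:}

Section 2 does not depend on the dimension in any essential way, but Section 3 uses the $q^4\log q$ growth of the vacuum correlator. For $d>4$ the vacuum grows faster, and our estimates do not remove all the extra subtractions in the scalar channel. We do not know whether \eqref{final} holds there without a further assumption on the spectrum.

\item {\it The spin-2 term at infinity:}

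We proved that $w_0\ge0$, which is all that \eqref{main} requires. If $w_0=0$ in general, then \eqref{sumrule} expresses $\CC_0$ entirely through absorption at spacelike momenta, as it does for $\CC_1$ and $\CC_2$.

\item {\it Bounds on bulk couplings:}

Inserting \eqref{dg2} and its higher-order analogues into \eqref{hankel} gives necessary conditions for a gravitational effective action to have causal and positive thermal correlators. It would be useful to compare them with the bounds from graviton scattering.

\item {\it Other states:}

Thermal equilibrium entered through homogeneity, isotropy, the sign of the spectral function and the validity of the OPE. This suggests that a similar bound holds in other states with these properties.

\end{itemize}

\appendix

\section{Normalization of the OPE Terms}\label{appA}

Eqs.~(2.8)--(2.10) and (2.14) of \cite{Esper} give the near-lightcone correlators integrated over the $xy$-plane. In the conventions used there, $b_TT^4=-4\varepsilon/3$. The ratios of these correlators to their vacuum values in the three channels are
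\begin{equation}\label{pos}
1+y_0+\frac53y_0^2+\dots\ ,\qquad1+\frac{y_1}3+\dots\ ,\qquad1+\frac{y_2}{12}+\dots\ ,\qquad
y_m=\frac{4\,\CC_m\varepsilon}{3\pi^2C_T}\,x^-(x^+)^3\ .
\end{equation}
The linear terms are the stress-tensor contributions in any CFT. The quadratic term is that of Einstein and Gauss-Bonnet gravity.

Near the lightcone $\omega\simeq k\simeq b/2$, and the Wightman function is
\begin{equation}
\frac1{4\pi^2}\int_{b>0}da\,db\ e^{-i(ax^++bx^-)/2}\,\im G_m\ .
\end{equation}
For $b>0$, the imaginary parts of \eqref{vac} and \eqref{Tterm} are
\begin{equation}
\frac{\pi^3C_T}{640}\,\frac{v_m}{4^m}\,a^{2-m}b^{2+m}\theta(a)\qquad\text{and}\qquad
\frac{\pi c_m\CC_m\varepsilon}{4^{m+1}m!}\,b^{m+1}\delta^{(m)}(a)\ .
\end{equation}
The ratio of their Fourier transforms is
\begin{equation}
\frac{10(m+1)\,c_m}{v_m\,(2-m)!\,(2+m)!}\ \frac{\CC_m\varepsilon}{\pi^2C_T}\,x^-(x^+)^3\ .
\end{equation}
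By \eqref{pos} the first factor must equal $\frac43$, $\frac49$ and $\frac19$ for $m=0,1,2$. This gives the constants in \eqref{main}.

In the scalar channel, the term $g_2\omega^4/q^8$ has imaginary part $\pi g_2\delta'''(a)/96$. Its ratio to the vacuum term in position space is $5g_2(x^-)^2(x^+)^6/(768\pi^2C_T)$. Equating this to $\frac53y_0^2$ gives \eqref{g2univ}.

\section{The Quartic Weyl Invariant}\label{appB}

We evaluate $W$ on \eqref{weyl}, for null vectors $u$ and $p$ and for transverse, symmetric, traceless matrices $A$ and $B$. We set $u\cdot p=1$ and restore it at the end. Boost invariance allows only terms of order $A^2B^2$. Define
\begin{equation}
X_{ab;cd}=C_{aefb}\,C_c{}^{ef}{}_d\ ,\qquad Y_{ab;cd}=C_{abef}\,C_{cd}{}^{ef}\ ,\qquad
W=\Big(X+\frac12Y\Big)_{ab;cd}X^{ac;db}\ .
\end{equation}
Direct substitution gives
\begin{align}
X_{ab;cd}={}&u_au_bu_cu_d\tr A^2+u_au_bp_cp_d\tr AB+A_{ab}B_{cd}\nonumber\\
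&+u_ap_c(AB)_{bd}+u_bp_d(AB)_{ac}+(u\leftrightarrow p,\ A\leftrightarrow B)\ ,\\
\tfrac12Y_{ab;cd}={}&u_ap_c(AB)_{bd}+u_bp_d(AB)_{ac}-u_ap_d(AB)_{bc}-u_bp_c(AB)_{ad}\nonumber\\
&+(u\leftrightarrow p,\ A\leftrightarrow B)\ .
\end{align}

In $X_{ab;cd}X^{ac;db}$, the $uuuu$ and $pppp$ terms give $2\tr A^2\tr B^2$, and the fully transverse terms give $4\tr A^2B^2$. All other products contract a null vector with itself or with a transverse index. In $\frac12Y_{ab;cd}X^{ac;db}$, only the four terms of $Y$ with a minus sign contribute, and each gives $-\tr A^2B^2$. The single traces cancel, leaving
\begin{equation}
W=2\,(u\cdot p)^4\,\tr A^2\,\tr B^2\ .
\end{equation}

\end{document}
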